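\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{Amortized Branching Programs Without\\ Doubly Exponentially Many Copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for every Boolean function $f$ on $n$ bits, a branching program with $10n+2$ nodes per copy computes $m=2^{n^{O(\log n)}}$ copies of $f$. Earlier constructions of linear size per copy used doubly exponentially many copies, and Potechin asked whether this is necessary. More generally, if $f$ has degree $d$ over $\F_2$ and $1\le q\le\log d$, then size $O(qn)$ per copy is possible with $\log m=n^{O((\log d)/q)}$. We also prove that permutation programs which read their input in the same pattern as Potechin's do need doubly exponential width. Finally, we show that linear size per copy with $\log m=n^{o(\log n)}$ would improve on the known protocols for private information retrieval with a constant number of servers.
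\end{abstract}

\section{Introduction}
Most Boolean functions on $n$ bits need branching programs of exponential size. This changes if we ask one program for many copies of a function and divide its size by the number of copies. This model was introduced by Girard, Kouck\'{y}, and McKenzie \cite{GKM} as a non-uniform version of catalytic computation \cite{BCKLS}, with $m$ copies corresponding to $\log m$ bits of catalytic memory. Potechin \cite{Potechin} proved that every function can be computed with $64n$ nodes per copy when $m=2^{2^n-1}$. He asked whether doubly exponentially many copies are needed, and whether a construction with fewer copies would have surprising consequences.

For functions of degree $d$ over $\F_2$, Robere and Zuiddam \cite{RZ} reduced $\log m$ to roughly $\binom{n}{\le d}$. Cook and Mertz \cite{CM22} obtained size $O_\epsilon(n)$ per copy with $\log m=2^{\epsilon n}$ for all functions, and with $\log m=\binom{n}{\le\epsilon d}$ for degree $d$. They also showed that permutation programs of length $4n-4$ suffice for all functions. Later, they reached $\log m=O(n)$ at the price of size $O(n^{2+\epsilon})$ per copy \cite{CM24}. Henzinger, Pyne, and Ragavan \cite{HPR} brought matching vectors from private information retrieval (PIR) into catalytic computation. For a constant number of queries, however, the known matching vector families have dimension $2^{n^{\Omega(1)}}$.

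In this paper, we obtain size $10n+2$ per copy with $\log m=n^{O(\log n)}$. Thus the catalytic memory needed for linear size drops from exponential to quasipolynomial. For degree $d$ our bound is $\log m=n^{O(\log d)}$. Both results lie on a tradeoff whose other end is size $O(n\log n)$ per copy with $\log m=n^{O(1)}$.

We rely on a recent breakthrough of Ball, Podolskii, and Prior \cite{BPP}, who gave a two-server PIR protocol with communication $2^{O((\log\log N)^2)}$ for databases of $N$ bits. The degree reduction at the center of our proof is theirs. It has $\Theta(\log n)$ stages, and carrying these out one at a time would read the input $\Theta(\log n)$ times. We show how to carry out all of them in place while reading the input twice. We also adapt the reduction to the integers, which is what allows us to handle degree over $\F_2$.

The ideal result would be linear size with $\log m=O(n)$, or at least $\log m=n^{O(1)}$. We neither prove nor refute this. Instead, we prove a converse to the connection with PIR, which speaks to Potechin's second question: any construction of linear size per copy gives an interactive PIR protocol with a constant number of servers and communication $n^{O(1)}\log m$.

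\subsection{Outline}
Section \ref{prelim} contains definitions, and Section \ref{construct} proves the main theorem. Section \ref{sweeps} proves a doubly exponential lower bound for the reading pattern used in \cite{Potechin}. Section \ref{barrier} shows what a further improvement would imply for PIR.

\section{Preliminaries}\label{prelim}
In this section, we recall the model and define the register systems used in our construction. Logarithms are base $2$.

\begin{definition}
A branching program is a directed acyclic multigraph in which each node is either an end node, with no outgoing edges, or reads a variable $x_i$ and has one outgoing edge for each value of $x_i$. Its size is its number of nodes. It computes $f:\{0,1\}^n\to\{0,1\}$ $m$ times if
\begin{enumerate}
\item It has start nodes $s_1,\dots,s_m$ and $2m$ distinct end nodes $a_1,\dots,a_m,r_1,\dots,r_m$.
\item On every input $x$, the path from $s_i$ ends at $a_i$ if $f(x)=1$ and at $r_i$ if $f(x)=0$.
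\end{enumerate}
The least size of such a program is denoted $b_m(f)$.
\end{definition}

On a fixed input the $m$ paths are disjoint, since two paths which meet have the same end node.

\begin{definition}
A permutation program of width $w$ is a sequence of instructions, each of which reads a variable and, according to its value, applies one of two permutations to a fixed set of size $w$. It computes $f$ if the product of these permutations is the identity when $f(x)=0$ and has no fixed point when $f(x)=1$. A forward sweep is a block of instructions reading $x_1,\dots,x_n$, and a backward sweep is a block reading $x_n,\dots,x_1$.
\end{definition}

A permutation which does not depend on the input can be absorbed into a neighboring instruction.

\begin{definition}
A register system is a finite set of registers. Each register $R$ holds an integer modulo $2^{|R|}$ and has a scope $I(R)\subseteq[n]$. A state specifies the contents of all of the registers.
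\begin{enumerate}
\item The cost of the system is $\sum_R |R|\,2^{|I(R)|}$.
\item A family $T=(T_x)_{x\in\{0,1\}^n}$ of permutations of the states is local if the content of each register $R$ in $T_x\rho$ is determined by the bits $x_i$ with $i\in I(R)$ and by the contents in $\rho$ of the registers $R'$ with $I(R')\subseteq I(R)$.
\end{enumerate}
\end{definition}

We write $x^S=\prod_{i\in S}x_i$ and $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$. For functions on a Boolean cube, $\langle g,h\rangle=\sum_x g(x)h(x)$. We identify a real function on a cube with its multilinear polynomial, which has integer coefficients if the function has integer values. The degree of $g$ is the largest $|S|$ such that $\langle g,\chi_S\rangle\ne0$.

\section{The Construction}\label{construct}
In this section, we prove our main result.

\begin{theorem}\label{main}
Let $n\ge d\ge2$ and $1\le q\le\log d$ be integers. There is an $m$ with $\log m\le n^{O((\log d)/q)}$ such that every $f:\{0,1\}^n\to\{0,1\}$ of degree at most $d$ over $\F_2$ satisfies
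\[
b_m(f)\le\big((8q+2)n+2\big)m.
\]
Moreover, $f$ has a permutation program of width $2m$ with $4q+2$ sweeps. In particular, for all $f$,
\begin{enumerate}
\item $b_m(f)\le(10n+2)m$ for some $m\le2^{n^{O(\log n)}}$.
\item $b_m(f)=O(mn\log n)$ for some $m\le 2^{n^{O(1)}}$.
\end{enumerate}
\end{theorem}

The construction has two parts. We state what they do, deduce the theorem, and then build them. The first part turns an identity involving local families into a branching program.

\begin{lemma}\label{tables}
Let $T^1,\dots,T^J$ be local families on a register system of cost $c$, and let $K\ge1$. Suppose that there are functions $\phi_1,\dots,\phi_J$ from states to $\Z/2^K\Z$ such that
\[
\sum_{j=1}^J\phi_j(T^j_x\rho)\equiv2^{K-1}f(x)\pmod{2^K}
\]
for all inputs $x$ and states $\rho$. Then for $m=2^{c+K-1}$ we have $b_m(f)\le((4J-2)n+2)m$, and $f$ has a permutation program of width $2m$ with $2J$ sweeps.
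\end{lemma}

The second part uses one local family to lower the degree of a polynomial. For the rest of this section, set
\[
\kappa=\lceil\log(3d+1)\rceil,\qquad t=64\kappa,\qquad\theta=127/128.
\]

\begin{lemma}\label{reduce}
There is a nonzero integer $\Delta$, depending only on $d$ and having $d^{O(1)}$ bits, with the following property. For all $K,r\ge1$ there is a register system of cost at most $2^{r+1}n(nK+1)^r$ with a local family $T$ such that every integer polynomial $p$ of degree at most $d$ can be written as
\[
\Delta^r p(x)\equiv\phi(T_x\rho)+p_\rho(x)\pmod{2^K}
\]
for all $x\in\{0,1\}^n$ and all states $\rho$. Here $\phi$ is a function on states which depends on $p$, and each $p_\rho$ is a multilinear integer polynomial of degree at most $\min\{d,\max\{t,\theta^r\deg p\}\}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p_0$ be an integer polynomial of degree at most $d$ which equals $f$ modulo $2$. Let $r=\lceil128(\ln d)/q\rceil$, so that $\theta^{rq}d\le1$. Choose $K$ so that $q!\Delta^{rq}$ is an odd multiple of $2^{K-1}$. Then $K=d^{O(1)}$ and
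\begin{equation}\label{target}
q!\Delta^{rq}p_0(x)\equiv2^{K-1}f(x)\pmod{2^K}.
\end{equation}

Take $q$ copies of the system from Lemma \ref{reduce}, with states $\rho_1,\dots,\rho_q$. For $j=1,\dots,q$, apply the lemma to $p_{j-1}$ on the $j$th copy to get
\[
\Delta^rp_{j-1}(x)\equiv\phi_j(T_x\rho_j)+p_j(x)\pmod{2^K}.
\]
The function $\phi_j$ is determined by $\rho_1,\dots,\rho_{j-1}$, and the polynomial $p_j$ is determined by $\rho_1,\dots,\rho_j$. The last polynomial $p_q$ has degree at most $t$.

We evaluate $p_q$ by interpolation, in the spirit of \cite{CM22,CM24}. Let $w=\lceil t/q\rceil$. For each $S\subseteq[n]$ with $|S|\le w$, including the empty set, add a $K$-bit register $\eta_S$ with scope $S$. Let $\xi(x)=(x^S)_{|S|\le w}$. Each monomial of $p_q$ is a product of exactly $q$ entries of $\xi(x)$, repetitions allowed. Hence $p_q(x)=H(\xi(x))$ for a homogeneous integer polynomial $H$ of degree $q$ which is determined by $\rho_1,\dots,\rho_q$. The $q$th finite difference of $l\mapsto H(\eta+l\xi)$ is $q!H(\xi)$. Together with \eqref{target}, this gives
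\begin{equation}\label{identity}
2^{K-1}f(x)\equiv\sum_{j=1}^q q!\Delta^{r(q-j)}\phi_j(T_x\rho_j)+\sum_{l=0}^q(-1)^{q-l}\binom ql H(\eta+l\xi(x))\pmod{2^K}.
\end{equation}

Now regard all of these registers as one system. The $j$th term of the first sum is a function of the state obtained by applying $T_x$ to the $j$th copy and leaving everything else alone. The $l$th term of the second sum is a function of the state obtained by adding $lx^S$ to every $\eta_S$. All of these families are local, so Lemma \ref{tables} applies with $J=2q+1$. It gives the stated size and number of sweeps, with
\[
\log m\le K+q\,2^{r+1}n(nK+1)^r+K\,2^w(n+1)^w\le n^{O((\log d)/q)}.
\]
For the two special cases, take $d=n$ with $q=1$ and with $q=\lfloor\log n\rfloor$.
\end{proof}

\subsection{The first part}
Potechin's construction \cite{Potechin} can be viewed as storing the truth table of an arbitrary function of all $n$ variables. We instead store one small truth table for each register, indexed by the variables in its scope.

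\begin{proof}[Proof of Lemma \ref{tables}]
A table is a function $\sigma$ from $\{0,1\}^n$ to states such that, for each $R$, the content of $R$ in $\sigma(y)$ depends only on the bits $y_i$ with $i\in I(R)$. There are $2^c$ tables. For an input $x$ and a local family $T$, define
\[
(U_x\sigma)(y)=\sigma(y\oplus x),\qquad(\widehat T\sigma)(y)=T_y(\sigma(y)).
\]
The map $U_x$ is an involution on tables. It can be applied in one sweep, by flipping the $i$th argument if $x_i=1$. By locality, $\widehat T\sigma$ is again a table. Since each $T_y$ is injective, $\widehat T$ is a permutation of the tables. This permutation does not depend on the input.

Our program acts on pairs consisting of a table $\tau$ and a counter in $\Z/2^K\Z$. Put $T^0=T^J$. In round $j=1,\dots,J$ it does the following.
\begin{enumerate}
\item Replace $\tau$ by $U_x\widehat{T^j}(\widehat{T^{j-1}})^{-1}U_x\tau$. This takes two sweeps.
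\item Add $\phi_j(\tau(0))$ to the counter. This does not read the input.
\end{enumerate}
Fix $x$ and write the initial table as $U_x\widehat{T^0}\sigma$. After round $j$ the table is $U_x\widehat{T^j}\sigma$, whose value at $0$ is $T^j_x(\sigma(x))$. Thus the last round restores the table, and the total added to the counter is
\[
\sum_{j=1}^J\phi_j\big(T^j_x(\sigma(x))\big)\equiv2^{K-1}f(x)\pmod{2^K}.
\]
This is a permutation program for $f$ of width $2^{c+K}=2m$.

To get a branching program, use one layer of nodes for each of the $2Jn$ instructions and one layer of end nodes. The start nodes are the $m$ pairs $(\tau,i)$ with $0\le i<2^{K-1}$. The corresponding reject and accept nodes are $(\tau,i)$ and $(\tau,i+2^{K-1})$. The counter does not change until the first two sweeps are over, so the first $2n$ layers need only $m$ nodes each. The remaining $(2J-2)n+1$ layers have $2m$ nodes each, which gives the stated size.
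\end{proof}

\subsection{The second part}
Here we follow Ball, Podolskii, and Prior \cite{BPP}. The masked products, the use of flat polynomials, and the iteration are due to them. Lemma \ref{form} is a version of their correlation lemma, which builds on work of Sherstov \cite{Sherstov}. They work modulo a suitable large prime, while we need integer identities whose denominators have only $d^{O(1)}$ bits. We get these by solving linear equations on blocks of $O(\log d)$ variables and then convolving the blocks. We give all of the proofs.

\begin{lemma}\label{flat}
For all $h,k\ge0$ there is a polynomial $P\in\Z[y_1,\dots,y_h]$ of degree at most $h+2k$ such that for every $\gamma\in\{0,1\}^h$, all monomials of $P(\gamma+Z)-\gamma_1\cdots\gamma_h$ have degree greater than $k$ in $Z$.
\end{lemma}
\begin{proof}
Let $\varphi_0(y)=y$, and for $j\ge1$ let $\varphi_j(y)=\frac12\binom{2j}{j}(2y-1)(y-y^2)^j$. The polynomial $\varphi_j$ has integer coefficients and degree $2j+1$, and it vanishes to order at least $j$ at both $0$ and $1$. For $\gamma\in\{0,1\}$ we have, as formal power series in $y-\gamma$,
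\[
\sum_{j\ge0}\varphi_j(y)=\frac12+\frac{2y-1}{2}\big(1-4(y-y^2)\big)^{-1/2}=\frac12+\frac{2\gamma-1}{2}=\gamma,
\]
because $1-4(y-y^2)=(2y-1)^2$. Take $P=\sum_{j_1+\dots+j_h\le k}\prod_i\varphi_{j_i}(y_i)$. At a Boolean point the unrestricted sum is the constant $\gamma_1\cdots\gamma_h$, and every omitted term vanishes there to order greater than $k$.
\end{proof}

\begin{lemma}\label{form}
Let $k$ be a positive multiple of $\kappa$ with $64k\le d$, and let $0\le D\le3d$. There are a linear form $z(u)=\sum_iz_iu_i$ with integer coefficients and a function $a:\{0,1\}^{64k}\to\Z$ such that, as functions on $\{0,1\}^{64k}$,
\begin{enumerate}
\item $az^e$ has degree less than $63k$ whenever $0\le e<D-k$.
\item The coefficient of $u_1\cdots u_{64k}$ in $az^D$ is nonzero and has $d^{O(1)}$ bits.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M=2^\kappa$, so that $3d<M=O(d)$. Throughout this proof, $r$ ranges over $\{0,\dots,M-1\}$.

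We start with one block $X\in\{0,1\}^{32\kappa}$. Let $\zeta$ be a primitive complex $M$th root of unity, choose $\omega\in\{0,\dots,M-1\}^{32\kappa}$ uniformly, and set
\[
W(j,A)=\sum_X\chi_A(X)\zeta^{j\,\omega\cdot X}=\prod_{i\in A}(1-\zeta^{j\omega_i})\prod_{i\notin A}(1+\zeta^{j\omega_i}).
\]
For $0<j<M$ we have $\mathbb E|W(j,A)|^2=2^{32\kappa}$, so $\mathbb E|W(j,A)|\le2^{16\kappa}$. At most $(16e)^{2\kappa}<2^{11\kappa}$ sets $A$ have size at most $2\kappa$. We can therefore fix $\omega$ so that
\begin{equation}\label{small}
\sum_{0<j<M}\ \sum_{|A|\le2\kappa}|W(j,A)|\le2^{28\kappa}.
\end{equation}

Let $F_r=\{X:\omega\cdot X\equiv r\pmod M\}$. Consider the integer matrix, indexed by sets of size at most $\kappa$, with entries
\[
G_r(A,B)=\sum_{X\in F_r}\chi_A(X)\chi_B(X)=\frac1M\sum_{j=0}^{M-1}\zeta^{-jr}W(j,A\triangle B).
\]
The term $j=0$ contributes $2^{32\kappa}/M$ times the identity. By \eqref{small}, $G_r$ is strictly diagonally dominant and hence invertible. Its order and the absolute values of its entries are at most $M^{32}$, so $\delta=\prod_r\det G_r$ is a nonzero integer with $d^{O(1)}$ bits. Let $\nu_r$ equal $\sum_B\delta\,G_r^{-1}(B,\emptyset)\chi_B$ on $F_r$ and $0$ elsewhere. By Cramer's rule it has integer values, and
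\[
\langle\nu_r,1\rangle=\delta,\qquad\langle\nu_r,\chi_A\rangle=0\quad\text{for }0<|A|\le\kappa.
\]

Next we take $g=k/\kappa$ blocks. From now on $X\in\{0,1\}^L$ with $L=32k$, and $\omega$ is repeated on each block. Define
\[
\nu^*_r=\sum_{r_1+\dots+r_g\equiv r\ (\mathrm{mod}\ M)}\nu_{r_1}\otimes\dots\otimes\nu_{r_g}.
\]
This function is supported on the points with $\omega\cdot X\equiv r\pmod M$, and its values sum to $M^{g-1}\delta^g$. A set $A$ of size at most $k$ meets some block $i$ in at most $\kappa$ elements. The factor contributed by this block to $\langle\nu^*_r,\chi_A\rangle$ does not depend on $r_i$, and the other residues range freely. It follows that
\begin{equation}\label{independent}
\langle\nu_r^*,Q\rangle\text{ does not depend on }r\text{ if }\deg Q\le k.
\end{equation}

We now turn the congruence into an equality. Write $u=(X,Y)$ with $Y\in\{0,1\}^L$, and let $z=\omega\cdot X-M\sum_iY_i$. On the support of $\nu_r^*$, the number $\ell=(\omega\cdot X-r)/M$ is an integer between $0$ and $L$. For such $X$, set $\mu_r(X,Y)=\ell!(L-\ell)!\,\nu^*_r(X)$ if $\sum_iY_i=\ell$. Set $\mu_r=0$ everywhere else. Then $z=r$ on the support of $\mu_r$, and counting the strings $Y$ gives
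\[
\langle\mu_r,X^AY^B\rangle=(L-|B|)!\sum_X\nu^*_r(X)\,X^A\,\ell(\ell-1)\cdots(\ell-|B|+1).
\]
Since $\ell$ is linear in $(X,r)$, \eqref{independent} shows that $\langle\mu_r,Q\rangle$ is a polynomial in $r$ of degree at most $k$ whenever $Q(X,Y)$ has degree at most $k$. Also, $\langle\mu_r,1\rangle=L!M^{g-1}\delta^g$.

Finally, let $\mu=\sum_{r=0}^D(-1)^{D-r}\binom Dr\mu_r$. Then $\langle\mu,z^eQ\rangle$ is the $D$th finite difference of $r^e\langle\mu_r,Q\rangle$. Hence
\[
\langle\mu,z^eQ\rangle=0\quad\text{if }\deg Q\le k\text{ and }e<D-k,\qquad\langle\mu,z^D\rangle=D!\,L!\,M^{g-1}\delta^g.
\]
Take $a=\chi_{[64k]}\mu$. We have $\langle az^e,\chi_S\rangle=\langle\mu,z^e\chi_{[64k]\setminus S}\rangle$, which proves the first claim. By M\"obius inversion, the coefficient of $u_1\cdots u_{64k}$ in $az^D$ is $\langle az^D,\chi_{[64k]}\rangle=\langle\mu,z^D\rangle$, which proves the second.
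\end{proof}

We can now describe one stage of the reduction. We call the variables $u_1,\dots,u_n$ public and all other variables hidden. An integer polynomial is \emph{$s$-bounded} if in each of its monomials the public degree is at most $\min\{s,d\}$, and twice the public degree plus the hidden degree is at most $3d$.

\begin{lemma}\label{stage}
There is a nonzero integer $\Delta$, depending only on $d$ and having $d^{O(1)}$ bits, with the following property. Let $F(u,\gamma)$ be $s$-bounded, where $\gamma=(\gamma_\lambda)_{\lambda\in\Lambda}$, and let $s'=\max\{t,\theta s\}$. Then there are an integer polynomial $A$ and an $s'$-bounded polynomial $E$ such that
\[
\Delta F(u,\gamma)=A(u,v)+E(u,\gamma,\beta),\qquad\text{where }v_{i,\lambda}=\beta_{i,\lambda}+u_i\gamma_\lambda,
\]
for all Boolean $u,\gamma$ and all $\beta\in\Z^{[n]\times\Lambda}$.
\end{lemma}
\begin{proof}
Call a function good if it has the form of the right hand side. Integer combinations of good functions are good. Fix $z$ and $a$ for each of the $O(d^2)$ pairs $(k,D)$ in Lemma \ref{form}, and let $\Delta_0$ be the product of the coefficients in part 2 of that lemma. We show by induction on $|S|$ that $\Delta_0^{|S|}u^S\gamma^B$ is good for every $s$-bounded monomial $u^S\gamma^B$. We may assume that $F$ is multilinear, so this proves the lemma with $\Delta=\Delta_0^d$.

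If $|S|\le t$ then the monomial is already $s'$-bounded. Otherwise, let $k=\kappa\lfloor|S|/t\rfloor$ and $D=|B|+2k$. Then $64k\le|S|<128k$ and $D\le3d$. Apply Lemma \ref{form} on $64k$ of the variables indexed by $S$, and let $u'$ be the product of the others. For $\lambda\in B$, set
\[
y_\lambda=\sum_iz_iv_{i,\lambda},\qquad w_\lambda=\sum_iz_i\beta_{i,\lambda},\qquad\text{so that }y_\lambda=z\gamma_\lambda+w_\lambda.
\]
Take $P$ from Lemma \ref{flat} with $h=|B|$, and let $P_j(\gamma,Z)$ be the part of $P(\gamma+Z)$ of degree $j$ in $Z$. Its total degree is at most $D$. The homogenization $\widetilde P(z,y)=z^DP(y/z)$ is an integer polynomial, and for Boolean $\gamma$,
\[
u'a\,\widetilde P(z,y)=u'az^D\gamma^B+\sum_{j=k+1}^Du'az^{D-j}P_j(\gamma,w).
\]
The left hand side is an integer polynomial in $u$ and $v$. By Lemma \ref{form}, once we multilinearize in $u$, each term of the sum has public degree less than $|S|-k\le\theta|S|$. Its hidden degree is at most $|B|+2k$. These terms are therefore $s'$-bounded, and $u'az^D\gamma^B$ is good.

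Now $u'az^D=c\,u^S+\sum_{S'\subsetneq S}c_{S'}u^{S'}$, where all coefficients are integers and $c$ divides $\Delta_0$. Multiplying by $\Delta_0^{|S|}\gamma^B/c$ and applying the inductive hypothesis to each $S'$ shows that $\Delta_0^{|S|}u^S\gamma^B$ is good.
\end{proof}

\begin{proof}[Proof of Lemma \ref{reduce}]
The registers are arranged in levels $0,\dots,r$. Level $0$ has a one-bit register $\alpha_i$ with scope $\{i\}$ for each $i\in[n]$. Let $\Lambda_j$ index all binary digits of all registers at levels $0,\dots,j$. For $j\ge1$, level $j$ has a $K$-bit register $\beta^j_{i,\lambda}$ for each $i\in[n]$ and $\lambda\in\Lambda_{j-1}$. Its scope consists of $i$ together with the scope of the register containing the digit $\lambda$. We have $|\Lambda_r|=n(nK+1)^r$ and all scopes have size at most $r+1$, so the cost is as claimed.

Given a state $\rho$, let $\gamma_\lambda$ be the value of the digit $\lambda$ in $\rho$. The map $T_x$ makes the simultaneous replacements
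\[
\alpha_i\mapsto u_i=\alpha_i\oplus x_i,\qquad\beta^j_{i,\lambda}\mapsto v^j_{i,\lambda}=\beta^j_{i,\lambda}+u_i\gamma_\lambda\pmod{2^K}.
\]
It is a permutation, since we can recover $\rho$ one level at a time. The family is local by our choice of scopes.

Let $s=\deg p$. Substituting $x_i=u_i+\alpha_i-2u_i\alpha_i$ into $p$ gives an $s$-bounded polynomial $F_0$ whose hidden variables are indexed by $\Lambda_0$. For $j=1,\dots,r$, apply Lemma \ref{stage} to $F_{j-1}$ using the registers $\beta^j$. In the resulting $E$, replace each $\beta^j_{i,\lambda}$ by its binary expansion, and call the result $F_j$. This substitution is linear, so $F_j$ is $\max\{t,\theta^js\}$-bounded, with hidden variables indexed by $\Lambda_j$. We obtain
\[
\Delta^rp(x)\equiv\sum_{j=1}^r\Delta^{r-j}A_j(u,v^j)+F_r(u,\gamma)\pmod{2^K}.
\]
The $A_j$ have integer coefficients, so modulo $2^K$ the sum is a function $\phi$ of $T_x\rho$. Once $\rho$ is fixed, the hidden variables are constants and each $u_i$ is either $x_i$ or $1-x_i$. Thus $F_r$ becomes a polynomial $p_\rho(x)$ of the required degree.
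\end{proof}

\section{Lower bound for programs with fewer sweeps}\label{sweeps}
For $q=1$, Theorem \ref{main} uses six sweeps. The construction in \cite{Potechin}, viewed as a permutation program with one extra bit for the answer, uses four sweeps in alternating directions. In this section, we show that this pattern forces doubly exponential width. The closest earlier result that we know is due to Pyne, Sheffield, and Wang \cite{PSW}, who characterized three-round catalytic protocols with one free bit in terms of rank.

\begin{theorem}\label{lower}
Let $n=2l+2$ with $l\ge2$, and write $x=(y,y',x_{n-1},x_n)$ with $y,y'\in\{0,1\}^l$. Let $f(x)=1$ exactly when $y=y'$ and $x_{n-1}=x_n=1$. Suppose that a permutation program of width $w$ computes $f$ with at most three sweeps, or with four sweeps which are not all in the same direction. Then $\log w\ge(2^l-2)/4$.
\end{theorem}
\begin{proof}
In this proof, permutations act on the right. By adding sweeps which do nothing, we may assume that there are four sweeps and that both directions occur. Rotating the instructions cyclically only conjugates their product, so the rotated program still computes $f$.

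We first make the directions alternate. In the cyclic order, some backward sweep is followed by a forward sweep. Let $P$ be the part of these two sweeps strictly between their two readings of $x_n$, and rotate the program into the form $PQ$. Let $Q_c$ be $Q$ with $x_n$ fixed to $c$. It consists of two sweeps over the remaining variables. Since $f$ vanishes when $x_n=0$, we have $P=Q_0^{-1}$ on every input. Thus $Q_0^{-1}Q_1$ computes the restriction of $f$ to $x_n=1$.

If the two sweeps of $Q_c$ have opposite directions, then the four sweeps of the new program alternate. Otherwise their cyclic order is backward, forward, forward, backward. In both cases, repeating the step with $x_{n-1}$ gives four alternating sweeps which test whether $y=y'$. After a rotation, the product of this program has the form
\[
\Pi(y,y')=a(y)\,b(y')\,a'(y)\,b'(y').
\]

Fix distinct strings $y_0,y_1$. For each of the $N=2^l-2$ other strings $y$, let $\alpha_y=a(y_0)^{-1}a(y)$ and $\beta_y=b(y)b(y_1)^{-1}$. Using $\Pi(y,y_1)=\Pi(y_0,y')=\Pi(y_0,y_1)=1$ to eliminate $a'$ and $b'$, we find that
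\[
a(y_0)^{-1}\,\Pi(y,y')\,a(y_0)=\alpha_y\beta_{y'}\alpha_y^{-1}\beta_{y'}^{-1}.
\]
Number these strings $1,\dots,N$. Then $\alpha_i$ commutes with $\beta_j$ for $i\ne j$, while $p\alpha_i\beta_i\ne p\beta_i\alpha_i$ for every point $p$.

Let $A_i$ be the group generated by the $\alpha_j$ with $j<i$, and let $B_i$ be the group generated by the $\beta_j$ with $j>i$. For each pair $(i,p)$, either $p\alpha_i\notin pA_i$ or $p\beta_i\notin pB_i$. Indeed, if $p\alpha_i=p\alpha$ and $p\beta_i=p\beta$ with $\alpha\in A_i$ and $\beta\in B_i$, then
\[
p\alpha_i\beta_i=p\alpha\beta_i=p\beta_i\alpha=p\beta\alpha=p\alpha\beta=p\alpha_i\beta=p\beta\alpha_i=p\beta_i\alpha_i.
\]

If $p\alpha_i\notin pA_i$, then passing from $A_i$ to $A_{i+1}$ merges the orbits of $p$ and $p\alpha_i$. The orbit of one of these two points at least doubles, and we charge $(i,p)$ to that point. A point is charged at most twice for each $i$, and its orbit doubles at most $\log w$ times. Hence at most $2w\log w$ pairs are of the first kind. The same argument with $i$ decreasing bounds the pairs of the second kind. Thus $Nw\le4w\log w$.
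\end{proof}

\section{Barrier for using fewer copies}\label{barrier}
In this section, we show that every construction of linear size per copy gives a PIR protocol \cite{CGKS}. We make no assumption about how the programs read their input.

\begin{definition}
In an interactive PIR protocol, each server holds the same database $g:\{0,1\}^l\to\{0,1\}$. A randomized client holding $x\in\{0,1\}^l$ exchanges messages with the servers, which follow the protocol and do not talk to each other. The protocol has error $\epsilon$ if for all $g$ and $x$,
\begin{enumerate}
\item The client outputs $g(x)$ with probability at least $1-\epsilon$.
\item The transcript seen by each server is within statistical distance $\epsilon$ of a distribution which does not depend on $x$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{pir}
Let $C,l\ge1$ be integers and let $n=6l$. If $b_m(f)\le Cmn$ for all $f$ on $n$ bits, then there is an interactive PIR protocol for databases of $2^l$ bits with $12C$ servers, error $1/l$, and communication $(2Cl)^{O(1)}\log(2m)$.
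\end{theorem}
\begin{proof}
The client will follow one path of a branching program, using a different server for each piece of the path. As in the work of Katz and Trevisan \cite{KT}, we first make each query spread out and then make it private.

Fix an $l\times n$ matrix $H$ over $\F_2$ in which every nonempty sum of rows has weight greater than $l$. A random matrix has this property with positive probability, as there are at most $(6e)^l<2^{5l}$ vectors of weight at most $l$. The matrix $H$ has full rank, and if $y$ is uniform subject to $Hy=x$ then any $l$ coordinates of $y$ are uniform. The servers use a fixed rule to choose a program of size at most $Cmn$ which computes $y\mapsto g(Hy)$ $m$ times. They name its nodes by elements of $[Cmn]$, with $s_i$ named $i$, and treat unused names as end nodes.

A session between the client and a server runs as follows. The client sends a name $v$. The server follows the program from $v$, asking for each variable the first time it is needed in this session. It stops when it reaches an end node or would need an $(l+1)$st variable. It then reports the node reached and whether this is an accept or reject node. If the client has given fewer than $l$ answers, it pads them with random bits. Thus the transcript of a session is determined by a pair $(v,a)\in[Cmn]\times\{0,1\}^l$.

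The client chooses a uniform $y$ with $Hy=x$ and an independent uniform start node. It holds one session with each server in turn, answering according to $y$ and starting each session where the previous one stopped. The $m$ paths for $y$ are disjoint, so with probability at least $1/2$ the chosen path has at most $2Cn=12Cl$ nodes. Every session which does not reach an end node advances at least $l$ edges. Hence the client learns $g(x)$ with probability at least $1/2$, and otherwise knows that it has failed.

Consider one server and one pair $(v,a)$. This pair prescribes some $l'\le l$ coordinates of $y$ and $l-l'$ padding bits, and these take the prescribed values with probability $2^{-l}$. Given $y$, at most one of the $m$ paths contains $v$. The session therefore has the pair $(v,a)$ with probability at most $2^{-l}/m$. In other words, its distribution has density $\psi\le Cn$ with respect to the uniform distribution on pairs.

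Now let the client hold $J=Cnl^4$ sessions with each server. The real session is at a uniformly random position, and the others use independent uniform pairs. With respect to $J$ uniform pairs $U_1,\dots,U_J$, the resulting list has density $\frac1J\sum_j\psi(U_j)$. This has mean $1$ and variance at most $Cn/J=l^{-4}$, so the list is within distance $l^{-2}$ of uniform.

Repeating everything $l$ times independently gives failure probability at most $2^{-l}$ and distance at most $1/l$. There are $12ClJ$ sessions, each using $O(\log(Cmn)+l\log n)$ bits.
\end{proof}

Consequently, linear size per copy with $\log m=n^{O(1)}$ would give PIR with a constant number of servers and communication polylogarithmic in the database size $N$. Even $\log m=n^{o(\log n)}$ would give communication $2^{o((\log\log N)^2)}$. We know of no such protocol, with or without interaction.

\section{Conclusion}
We showed that every Boolean function has branching programs of linear size per copy once there are $2^{n^{O(\log n)}}$ copies, so doubly exponentially many copies are not needed. For permutation programs, six sweeps give this saving, while three sweeps or four alternating sweeps cannot. We do not know what happens with five sweeps, or with four sweeps in the same direction.

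The main open problem is to find the right number of copies. Most functions need $\Omega(2^n/n)$ nodes to be computed even once, so linear size per copy requires $\log m\ge n-O(\log n)$. Is $\log m=n^{O(1)}$ enough? Theorem \ref{main} achieves this with a logarithmic loss in size, and Theorem \ref{pir} shows that removing the loss would also be a major advance for PIR.

\end{document}
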